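\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[An asymptotic formula for $\Lambda_F$]{An asymptotic formula for the de Bruijn--Newman constant of an $L$-function, and the subconvexity problem}
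\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an $L$-function of bounded degree, let $C(\gamma)$ be its analytic conductor at height $\gamma$, and let $Q=\min_\gamma C(\gamma)$. We prove unconditionally that, as $Q\to\infty$, the de Bruijn--Newman constant of $F$ satisfies
\[
\Lambda_F=\sup_s\frac{4\bigl(\sqrt{\mu}+\sqrt{\mu+x}\,\bigr)^2}{\log C(\gamma)}+o\Bigl(\frac1{\log Q}\Bigr).
\]
Here $s=\frac12+x+i\gamma$, $x\ge0$, runs over the zeros of $F$, where $\mu=0$, and over the points at which $|F(s)|=C(\gamma)^\mu$ is large. An upper bound for $\Lambda_F$ is therefore equivalent to a zero-free region together with a bound for $|F|$. This is a converse to de Bruijn's strip theorem.

For cuspidal $L$-functions on $\mathrm{GL}(m)$, the heat flow brings the low zeros to the critical line by time $(4+o(1))/\log C$. We show that lowering the constant $4$ is equivalent to the subconvexity problem for $\mathrm{GL}(m)$, and that lowering it below $2$ implies a quasi-Riemann hypothesis for large conductors. We also prove that the Epstein zeta function of $j^2+Dk^2$ has $\Lambda\sim2/\log D$.
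\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $\xi$ be a completed $L$-function, normalized to be entire and real on the critical line $\re s=\half$. For $t\ge0$ put
\begin{equation}\label{flow}
\xi_t(s):=\frac1{\sqrt\pi}\int_{\R}\xi(s+\sqrt t\,v)\,e^{-v^2}\,dv .
\end{equation}
The functions $H_t(z)=\xi_t(\frac{1+iz}2)$ solve the backward heat equation $\partial_tH_t=-\partial_z^2H_t$. De Bruijn \cite{DBru} proved that this flow contracts any vertical strip containing the zeros of $\xi$, until all zeros lie on the critical line. The time $\Lambda$ at which this happens is the de Bruijn--Newman constant \cite{New}. Rodgers and Tao \cite{RT} proved $\Lambda\ge0$ for the Riemann zeta function, and Dobner \cite{Dob} did so for the extended Selberg class. Thus the Riemann hypothesis for $\xi$ says that $\Lambda=0$.

De Bruijn's theorem gives $\Lambda\le\half$ when the zeros lie in the critical strip. For $\zeta$ this was improved in \cite{KKL,Poly,PT}. Freire, Gonz\'alez-Riquelme, Mu\~noz, Poblete and Salinas \cite{FGMPS} obtained $\Lambda\le0.2978125$ for the real primitive characters of conductor $3\le q\le400$. They also observed that de Bruijn's implication cannot be reversed for general solutions of the heat equation, so that a converse must use special features of $L$-functions.

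The Riemann hypothesis for Dirichlet $L$-functions has since been proved by Alp\"oge, with Claude; see \cite{Liu} for a written account. For those functions $\Lambda=0$. For cusp forms on $\mathrm{GL}(m)$, $m\ge2$, the hypothesis remains open in general, and for many other zeta functions it is false. In these cases the basic questions remain. How large is $\Lambda$, and what does a positive upper bound for $\Lambda$ say about the $L$-function itself? We answer both questions when the conductor is large.

\subsection{\texorpdfstring{$L$}{L}-functions of bounded degree}
Fix an integer $n\ge1$ and a real number $A\ge2$. Write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.

\begin{definition}
The class $\cS(n,A)$ consists of the holomorphic functions $F$ on $\re s\ge\half$, each given with a factor
\[
G(s)=\omega\,\bigl(s(s+1)\bigr)^N q^{s/2}\prod_{j=1}^d\Gamma_\R(s+\kappa_j),
\]
where $|\omega|=1$, $q\ge1$, $1\le d\le n$, $0\le N\le n$ and $\re\kappa_j\ge-\half+\frac1A$, such that:
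\begin{enumerate}
\item[(S1)] $A^{-1}\le|F(s)|\le A$ for $\re s\ge A$;
\item[(S2)] $\xi=GF$ extends to an entire function of order at most one, and $\xi(s)=\overline{\xi(1-\bar s)}$.
\end{enumerate}
\end{definition}

An $L$-function with a pole of order $N$ at $s=1$ is included by multiplying it by $(\frac{s-1}{s+1})^N$; then $\xi$ is its usual completion. No Euler product or Ramanujan bound is assumed.

Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}(m)$ over a fixed number field, with $L(s,\pi)$ entire. Then $L(s,\pi)\in\cS(n,A)$, where $n$ and $A$ depend only on $m$ and the field. Indeed, (S2) is due to Godement and Jacquet \cite{GJ}. Jacquet and Shalika \cite{JS} proved that the Euler product converges absolutely for $\re s>1$, and their bound for the local parameters gives (S1). Finally, $\re\kappa_j\ge-\half+\frac1{m^2+1}$ by \cite{LRS,MS}.

For $F\in\cS(n,A)$ define
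\[
C(\gamma):=q\prod_{j=1}^d(3+|\kappa_j+i\gamma|),\qquad \ell(\gamma):=\log C(\gamma),\qquad Q:=\min_{\gamma\in\R}C(\gamma),
\]
and
\[
\Lambda_F:=\inf\{t\ge0:\ \text{all zeros of $\xi_t$ lie on the critical line}\}.
\]
By Dobner's theorem, this is the usual constant when $F$ comes from the extended Selberg class.

\subsection{Main results}
Throughout, $s=\half+x+i\gamma$ with $x\ge0$. Call $s$ \emph{exceptional} if
\[
F(s)=0\qquad\text{or}\qquad\log|F(s)|\ge\frac{\ell(\gamma)}{\log\ell(\gamma)} .
\]
Put
\[
\mu(s):=\frac{\log^+|F(s)|}{\ell(\gamma)},\qquad
\tau(x,\mu):=4\bigl(\sqrt\mu+\sqrt{\mu+x}\,\bigr)^2,\qquad
\tau(s):=\tau(x,\mu(s)).
\]
So $\tau(s)=4x$ at a zero, and $\tau(s)=16\mu(s)$ on the critical line. A supremum over an empty set is $0$.

\begin{theorem}[Asymptotic formula]\label{MT}
Uniformly for $F\in\cS(n,A)$, as $Q\to\infty$,
\[
\Lambda_F=\sup_{s\ \mathrm{exceptional}}\frac{\tau(s)}{\ell(\ima s)}+o\Bigl(\frac1{\log Q}\Bigr).
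\]
\end{theorem}

The formula has a simple meaning. Put $a=t\,\ell(\gamma)/4$. Up to small errors, $\Lambda_F\le t$ holds if and only if, at every height $\gamma$,
\[
F(s)\ne0\quad(x>a),\qquad\text{and}\qquad\log|F(s)|\le\frac{(a-x)^2}{t}\quad(0\le x\le a).
\]
We prove this equivalence one height at a time. In that form it applies also to a fixed $L$-function, high on the critical line.

\begin{theorem}[Local form]\label{local}
For every $\eps>0$ there is $C_0=C_0(n,A,\eps)$ with the following property. Let $F\in\cS(n,A)$, $C(\gamma)\ge C_0$ and $t\,\ell(\gamma)\ge\eps$.
\begin{enumerate}
\item[(a)] Suppose that $\tau(s)\le t\,\ell(\gamma)-\eps$ for every exceptional $s$ with $|\ima s-\gamma|\le1$. Then every zero of $\xi_t$ with ordinate $\gamma$ lies on the critical line.
\item[(b)] Suppose that every zero of $\xi_t$ with $|\ima s-\gamma|\le30A$ lies on the critical line. Then $\tau(s)\le t\,\ell(\gamma)+\eps$ for every exceptional $s$ with ordinate $\gamma$.
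\end{enumerate}
\end{theorem}

By a \emph{family} we mean a set $\fF\subset\cS(n,A)$ of functions with $N=0$ and no zeros in $\re s>1$, which is closed under the shifts $F(s)\mapsto F(s+i\gamma)$. The entire cuspidal $L$-functions on $\mathrm{GL}(m)$ over a fixed number field form a family. Write $C_F=C(0)$, and let $\lambda_F$ be the supremum of the times $t>0$ at which $\xi_t$ has a zero off the critical line with $|\ima s|\le1$. With upper limits taken as $C_F\to\infty$ in $\fF$, define
\begin{gather*}
T:=\limsup\ \lambda_F\log C_F,\qquad
\mu_\fF(x):=\limsup\frac{\log^+|F(\half+x)|}{\log C_F},\\
\Theta:=\limsup\ \max\bigl(\{\half\}\cup\{\beta\ge\half:F(\beta)=0\}\bigr).
\end{gather*}
Because $\fF$ is closed under shifts, $\mu_\fF$ and $\Theta$ take all heights into account. The Lindel\"of hypothesis for $\fF$ is $\mu_\fF(0)=0$. The subconvexity problem for $\fF$ is to prove $\mu_\fF(0)<\frac14$.

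\begin{theorem}[Families]\label{fam}
For every family,
\[
T=\sup_{0\le x\le\Theta-1/2}\tau\bigl(x,\mu_\fF(x)\bigr).
\]
With $\delta=\mu_\fF(0)$, we have $\delta\le\frac14$ and
\begin{equation}\label{twosided}
\max\{4\Theta-2,\ 16\delta\}\le T\le\min\Bigl\{8\Theta-4,\ \frac2{1-2\delta}\Bigr\}\le4 .
\end{equation}
In particular:
\begin{enumerate}
\item $T<4$ if and only if there is $\eta>0$ with $F(\half)\ll C_F^{1/4-\eta}$ for all $F\in\fF$;
\item if $T<2$ then $\Theta<1$, and $T=0$ if and only if $\Theta=\half$;
\item under the Lindel\"of hypothesis for $\fF$, we have $T=4\Theta-2$.
\end{enumerate}
Moreover, $\Lambda_F\le(T+o(1))/\log Q$ as $Q\to\infty$ in $\fF$.
\end{theorem}

Subconvexity for $\mathrm{GL}(m)$, in all aspects, is thus equivalent to a statement about zeros on the critical line: the low zeros of $\xi_t$ lie on it once $t\ge(4-\eta)/\log C_F$, for some $\eta>0$ and all large conductors. For $m=2$, the subconvex bound of Michel and Venkatesh \cite[Theorem~1.1]{MV} gives $T<4$.

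The width of the strip of zeros of any single $L$-function can be recovered exactly from de Bruijn--Newman constants.

\begin{cor}\label{single}
Fix $F\in\cS(n,A)$, and let $\Theta_F$ be the supremum of the real parts of the zeros of $\xi$. Let $E_q(s)$ be either $1+q^{1/2-s}$, or $L(s,\chi)$ for a primitive character $\chi$ of conductor $q$. Then
\[
\lim_{q\to\infty}\Lambda_{E_qF}\,\log q=4\Theta_F-2 .
\]
\end{cor}

The upper bound for the second choice of $E_q$ is the only place where we use the Riemann hypothesis for Dirichlet $L$-functions. Finally, Theorem~\ref{MT} evaluates constants that are known to be positive.

\begin{theorem}\label{epstein}
As $D\to\infty$, the de Bruijn--Newman constant of the Epstein zeta function of the form $j^2+Dk^2$ is $(2+o(1))/\log D$.
\end{theorem}

We do not prove a new case of the Riemann hypothesis or of subconvexity. The $o$-terms are not made explicit, so our results give no numerical bound at a prescribed conductor.

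\subsection{Strategy of the proof and novelties}
If the gamma factor alone were present, the integral \eqref{flow} on the critical line would be dominated by two saddle points, at distance $a=t\,\ell(\gamma)/4$ on either side. The proof of Theorem~\ref{local} has two parts.
\begin{itemize}
\item[(a)] We cut the integral at the critical line. The two halves are reflections of each other. If $F$ has no zeros near or beyond the saddle point and is not too large before it, then one half is strictly larger than the other off the line. This excludes zeros there.
\item[(b)] Far to the right, $\xi_t$ can always be evaluated. If its zeros lie on the critical line, then $\log|\xi_t|$ is harmonic up to that line, and unique continuation determines it to leading order. We insert this in the inverse of \eqref{flow}. For $x>a$ the inverse integral has a dominant saddle point, so $F\ne0$. For $x\le a$ we integrate along the critical line and obtain the bound for $|F|$.
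\end{itemize}

The saddle point and its displacement come from earlier work. Ki, Kim and Lee \cite{KKL} used them to show that $H_t$ has finitely many nonreal zeros for $t>0$. Polymath \cite[Theorem~1.5]{Poly} showed, for $\zeta$, that these zeros have size at most $\exp(O(1/t))$, which already points to the scale $1/\log C$. The same displacement occurs in \cite{Dob} for $t<0$ and in \cite{FGMPS}. Comparing a function with its reflection is the classical Hermite--Biehler method, used by de Bruijn \cite{DBru}. Planat \cite{Planat} sharpened the strip contraction for $\zeta$ by keeping the pull of the surrounding zeros. The relation between zeros and growth goes back to Backlund and Littlewood \cite[\S\S13.5, 14.2]{Tit}; Soundararajan and Thorner \cite{ST} developed it for subconvexity.

The upper bounds in \cite{Poly,FGMPS} require the first term of a Dirichlet polynomial to dominate, possibly after multiplication by a few Euler factors. We work with $\log|F|$ instead. This gives a condition that is necessary as well as sufficient. To our knowledge, the converse (b), the exact threshold $\tau$, and the equivalence with subconvexity are new.

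\subsection*{Organization of this work}
Section~\ref{sec:prelim} collects classical estimates, and Section~\ref{sec:scale} rescales the flow. Sections~\ref{sec:direct} and~\ref{sec:converse} prove the two parts of Theorem~\ref{local} and deduce Theorem~\ref{MT}. Section~\ref{sec:fam} treats families. Section~\ref{sec:ex} proves Corollary~\ref{single} and Theorem~\ref{epstein}.

\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on $n$ and $A$. We write $\ell=\ell(\gamma)$ when the height is clear.

\subsection{The function \texorpdfstring{$\tau$}{tau}}
The function $\tau(x,\mu)$ is continuous and increasing in both variables. For $a>0$, squaring the inequality $\sqrt{\mu+x}\le\sqrt a-\sqrt\mu$ gives
\begin{equation}\label{parabola}
\tau(x,\mu)\le4a\quad\Longleftrightarrow\quad x\le a\ \text{ and }\ \mu\le\frac{(a-x)^2}{4a}.
\end{equation}
If $Y>0$ and $0\le\nu<1$, then
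\begin{equation}\label{tangent}
0\le x\le Y,\quad \mu\le\nu(Y-x)\quad\Longrightarrow\quad\tau(x,\mu)\le\frac{4Y}{1-\nu}.
\end{equation}
Indeed, with $a=Y/(1-\nu)$ we have $\nu(Y-x)=\nu(a-x)-\nu^2a\le(a-x)^2/(4a)$.

\subsection{Convexity}
Put $\cE(w)=(1+|w|)\log(2+|w|)$. For real $v$ we have $\ell(\gamma+v)=\ell+O(\log(2+|v|))$. For $\re w\ge0$, Stirling's formula gives
\[
\frac{G'}{G}(\half+i\gamma+w)=\frac\ell2+O(\log(2+|w|)).
\]
Hence
\begin{equation}\label{gamma}
\log\left|\frac{G(\half+i\gamma+w)}{G(\half+i\gamma)}\right|=\frac\ell2\re w+O(\cE(w))\qquad(\re w\ge0).
\end{equation}
For $m\ge0$ and $0\le x_1\le A$, say that $F$ is \emph{$m$-bounded at $x_1$} if
\[
\log|F(\half+x_1+i\gamma')|\le m\ell\qquad\text{whenever }|\gamma'-\gamma|\le\ell .
\]

\begin{lemma}\label{convex}
The following hold.
\begin{enumerate}
\item[(i)] For all $w\in\Com$,
\[
\log\left|\frac{\xi(\half+i\gamma+w)}{G(\half+i\gamma)}\right|\le\frac\ell2\bigl(|\re w|+A\bigr)+O(\cE(w)).
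\]
Also $\log|F(\half+x+i\gamma)|\le A\ell/2+O(1)$ for all $x\ge0$.
\item[(ii)] Suppose that $F$ is $m_1$-bounded at $x_1$ and $m_2$-bounded at $x_2>x_1$. Then $\log|F(\half+x+i\gamma)|\le m(x)\ell+O(1)$ on $[x_1,x_2]$, where $m$ is affine and $m(x_j)=m_j$.
\item[(iii)] Suppose that $F$ is $m$-bounded at $x_2$. Then, for $0\le x\le x_2$,
\[
\log|F(\half+x+i\gamma)|\le\Bigl(m+\frac{x_2-x}2\Bigr)\ell+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(w)=\xi(\half+i\gamma+w)/G(\half+i\gamma)$, so that $|P(-\bar w)|=|P(w)|$. For $|\re w|\ge A$, (S1) and \eqref{gamma} give $\log|P(w)|\le\frac\ell2|\re w|+O(\cE(w))$. For $w_0$ in the strip $|\re w|\le A$, apply the maximum principle to $P(w)e^{(w-w_0)^2}$, which tends to zero at infinity in the strip. Since $\cE(w)\ll\cE(w_0)+\cE(w-w_0)$, we get $\log|P(w_0)|\le A\ell/2+O(\cE(w_0))$. This proves the first bound in (i). The second follows from \eqref{gamma} for $x\le A$, and from (S1) for $x\ge A$.

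For (ii), apply the three-lines theorem to $F(\half+i\gamma+w)e^{(w-x)^2}$. For (iii), apply the maximum principle to $P(w)e^{(w-x)^2}$ on $|\re w|\le x_2$, and use \eqref{gamma}. In both cases (i) shows that the function is $O(1)$ on the part of the boundary with $|\ima w|>\ell$.
\end{proof}

By (S1) and Lemma~\ref{convex}(i), every exceptional point with $\ell(\ima s)$ large has $x\le A$ and $\mu(s)\le A$. Therefore
\begin{equation}\label{taumax}
\tau(s)\le24A .
\end{equation}

\subsection{Zero-free regions}

\begin{lemma}\label{propagate}
Let $\Omega\subset\Com$ be a domain, $\Delta\subset\Omega$ an open disc, and $E\subset\Omega$ a compact set. There are $c>0$ and $0<\theta<1$ with the following property. If $h$ is harmonic on $\Omega$, $h\le B$ on $\Omega$, and $|h|\le b$ on $\Delta$, where $0<b\le B$, then $|h|\le cB^{1-\theta}b^\theta$ on $E$.
\end{lemma}

\begin{proof}
Harnack's inequality for $B-h$ gives $h=O(B)$ on compact subsets of $\Omega$. So the holomorphic function $\partial h$ is $O(B)$ on compact subsets, and it is $O(b)$ on a smaller disc. By the two-constants theorem it is $O(B^{1-\theta}b^\theta)$ on any given compact subset. Now integrate along paths from $\Delta$ to $E$.
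\end{proof}

In particular, let a sequence of harmonic functions on $\Omega$ be locally uniformly bounded above and tend to zero uniformly on a disc. Then it tends to zero locally uniformly on $\Omega$.

\begin{lemma}[Littlewood]\label{littlewood}
Let $0<\rho\le1$ and $0\le X\le A$. Suppose that $F$ has no zero $\half+x+i\gamma'$ with $x>X$ and $|\gamma'-\gamma|<\rho$. Then, for some $\theta=\theta(\rho,A)>0$,
\[
\bigl|\log|F(\half+x+i\gamma)|\bigr|\ll_\rho\ell^{1-\theta}\qquad(x\ge X+\rho).
\]
In particular, none of these points is exceptional when $\ell$ is large in terms of $\rho$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{propagate} to $\log|F|$ on the rectangle $0<x-X<A+2$, $|\gamma'-\gamma|<\rho$. Take $B\ll\ell$ from Lemma~\ref{convex}(i), and $b=\log A$ on a disc in $x-X>A$. For $x\ge X+A$ use (S1).
\end{proof}

If $F$ has no zeros with $x>X$ at any height, Lemmas~\ref{littlewood} and~\ref{convex} give, for all $x\ge0$ and $\eps>0$,
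\begin{equation}\label{stripbound}
\log|F(\half+x+i\gamma)|\le\Bigl(\frac{(X-x)_+}2+\eps\Bigr)\ell+O_\eps(1).
\end{equation}

\subsection{The heat flow}
Let $\Phi(u)=\frac1{2\pi}\int_\R\xi(\frac{1+iv}2)e^{-iuv}\,dv$, so that $\Phi(-u)=\overline{\Phi(u)}$. For large $u>0$, move the line of integration to $\re s=u^3$. By (S1) and Stirling's formula, $\Phi(u)\ll_F e^{-u^4}$. Fourier inversion and Fubini's theorem give
\[
\xi_t\Bigl(\frac{1+iz}2\Bigr)=\int_\R e^{tu^2}\Phi(u)e^{izu}\,du .
\]
So de Bruijn's theorem \cite[Theorem~13]{DBru} applies in the following form.

\begin{theorem}[de Bruijn]\label{dB}
Let $0\le t_0<t$. If the zeros of $\xi_{t_0}$ lie in $|\re s-\half|\le X$, then those of $\xi_t$ lie in $|\re s-\half|\le\max\{X^2-(t-t_0)/2,\,0\}^{1/2}$.
\end{theorem}

Consequently all zeros of $\xi_t$ satisfy $|\re s-\half|\le A$. They lie on the critical line for $t>\Lambda_F$, and for $t\ge2A^2$.

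\section{Rescaling and the saddle point}\label{sec:scale}

\subsection{The rescaled functions}
We prove Theorem~\ref{local} by contradiction, along sequences. Consider a sequence of triples $(F,\gamma,t)$ with $F\in\cS(n,A)$ and
\begin{equation}\label{regime}
\ell=\ell(\gamma)\to\infty,\qquad 0<t\le2A^2,\qquad a:=\frac{t\ell}4\to a_\infty\in(0,\infty].
\end{equation}
The index of the sequence is suppressed. Limits and $o$-terms refer to it, and assertions are made for all sufficiently large indices. Put
\[
M:=\frac{a^2}t=\frac{a\ell}4\to\infty,\qquad K:=1+\frac{3A}{a_\infty},
\]
and
\[
f(w):=\frac{\xi(\half+i\gamma+aw)}{|G(\half+i\gamma)|},\qquad
g(z):=\frac{\xi_t(\half+i\gamma+az)}{|G(\half+i\gamma)|}.
\]
We always write $w=u+iv$ and $z=p+iy$. By (S2) and \eqref{flow},
\begin{gather}
f(-\bar w)=\overline{f(w)},\qquad g(-\bar z)=\overline{g(z)},\label{symm}\\
g(z)=\sqrt{\frac M\pi}\int_{\ima w=y}f(w)\,e^{-M(w-z)^2}\,dw .\label{forward}
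\end{gather}
Since $a\ll\ell$, we have
\[
\cE(aw)\ll(1+a)\log(2+a)\,(1+|w|^2)=o(M)(1+|w|^2).
\]
Here and below, an $o$-term that multiplies $1+|w|^2$ or $1+|z|^2$ is uniform in that variable. Also $2A/a\le K$. Lemma~\ref{convex}(i) becomes
\begin{equation}\label{crude}
\log|f(w)|\le M(2|u|+K)+o(M)(1+|w|^2)\qquad(w\in\Com).
\end{equation}
Define $\phi(w):=M^{-1}\log|f(w)|-2u$. By \eqref{gamma},
\begin{equation}\label{phiF}
\phi(w)=M^{-1}\log|F(\half+i\gamma+aw)|+o(1)(1+|w|^2)\qquad(u\ge0).
\end{equation}
By (S1), $f$ has no zeros in $u\ge K$, and
\begin{equation}\label{far}
\phi(w)=o(1)(1+|w|^2)\qquad(u\ge K).
\end{equation}
The saddle point of \eqref{forward} is near $w_0=z+1$. Indeed, with $h(w)=f(w)e^{-2Mw}$,
\begin{equation}\label{square}
f(w)\,e^{-M(w-z)^2}=e^{M(1+2z)}\,h(w)\,e^{-M(w-w_0)^2},\qquad\log|h|=M\phi .
\end{equation}

We use the following tail bound without further comment. Let $P$ be a real quadratic polynomial with leading coefficient $-1$ and bounded coefficients, and suppose that $P\le b$ on $V\subset\R$, where $b$ is bounded. Then
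\[
\int_V\exp\bigl(MP(\eta)+o(M)(1+\eta^2)\bigr)\,d\eta\le e^{Mb+o(M)} .
\]

\subsection{A saddle point lemma}
We shall know $|h|$ only up to a factor $e^{o(M)}$, so the integrand may oscillate rapidly. The next lemma shows that this cannot make the integral vanish.

\begin{lemma}\label{saddle}
Fix $\rho>0$. Let $h$ be holomorphic and zero-free on $|w|<3\rho$, with $\log|h|=o(M)$ uniformly there. Then
\[
J=\int_{-\rho}^\rho h(w)\,e^{-Mw^2}\,dw
\]
is nonzero, and $\log|J|=o(M)$.
\end{lemma}

\begin{proof}
After multiplying $h$ by a constant of modulus one, write $h=e^\psi$ with $\psi(0)$ real. The Borel--Carath\'eodory and Cauchy inequalities show that $\psi$, $\psi'$ and $\psi''$ are $o(M)$ on $|w|\le2\rho$. By Rouch\'e's theorem, $\psi'(w)=2Mw$ has a solution $w_*$ in $|w|<\rho/2$, and then $w_*=o(1)$.

Move the path to the segment $[w_*-\rho,w_*+\rho]$. The two connecting segments contribute at most $e^{-M\rho^2+o(M)}$. At $w=w_*+\eta$ the exponent is
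\[
\psi(w_*)-Mw_*^2-M\eta^2+r(\eta),\qquad|r(\eta)|\le\epsilon M\eta^2,\quad\epsilon=o(1).
\]
Moreover
\[
\int_{-\rho}^\rho e^{-M\eta^2}\bigl|e^{r(\eta)}-1\bigr|\,d\eta\le\int_\R\bigl(e^{-(1-\epsilon)M\eta^2}-e^{-M\eta^2}\bigr)\,d\eta=o(M^{-1/2}).
\]
So the segment contributes $(1+o(1))\sqrt{\pi/M}\,e^{\psi(w_*)-Mw_*^2}$, which has modulus $e^{o(M)}$.
\end{proof}

The lemma applies to arbitrary sequences. Its conclusion is therefore uniform in any parameter in which its hypothesis is uniform.

\section{A criterion for zeros on the critical line}\label{sec:direct}

\begin{prop}\label{direct}
Assume \eqref{regime}. Fix $0<r\le\half$ and $0<\delta<1$, and suppose that:
\begin{enumerate}
\item[(i)] $f$ has no zeros in $\Omega=\{u>1-r,\ |v|<r\}$;
\item[(ii)] $\phi(u)\le(1-u)^2-\delta$ for $0\le u\le1-r/2$.
\end{enumerate}
Then $g(p)\ne0$ for all real $p$ with $0<|p|\le K$.
\end{prop}

\begin{proof}
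The function $\phi$ is harmonic on $\Omega$, and it is locally bounded above by \eqref{crude}. By \eqref{far} and Lemma~\ref{propagate},
\begin{equation}\label{phismall}
\phi(w)=o(1)(1+|w|^2)\qquad\text{for }u\ge1-\frac r2,\ |v|\le\frac r2 .
\end{equation}
Define the entire function
\[
I(z):=\int_0^\infty f(u)\,e^{-M(u-z)^2}\,du .
\]
For real $p$, \eqref{symm} and \eqref{forward} give
\begin{equation}\label{halves}
g(p)=\sqrt{M/\pi}\,\Bigl(I(p)+\overline{I(-p)}\Bigr).
\end{equation}

Let $b=\min\{r/8,\delta/4\}$ and $U=\{-b<p<K+1,\ |y|<b\}$. We claim that $I$ has no zeros in $U$ and that, uniformly on $U$,
\begin{equation}\label{Iasy}
M^{-1}\log|I(z)|=1+2p+o(1).
\end{equation}
To prove this, integrate from $0$ to $1-r/2$, then vertically to $1-r/2+iy$, and then horizontally to $+\infty$. The deformation is justified by \eqref{crude}.

On the first piece, (ii) says that $M^{-1}\log|f(u)|\le1+u^2-\delta$. So $M^{-1}$ times the logarithm of the modulus of the integrand is at most
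\begin{align*}
1+u^2-\delta-(u-p)^2+y^2&=1+2p-\delta-2(1-u)p-p^2+y^2\\
&\le1+2p-\delta+2b+b^2\le1+2p-\frac\delta4 .
\end{align*}

On the other two pieces we use \eqref{square} and \eqref{phismall}. On the vertical piece, $\re(w_0-w)\ge3r/8$ and $|\ima(w_0-w)|\le r/8$. Hence $\re\bigl((w-w_0)^2\bigr)\ge r^2/8$, and this piece contributes at most $\exp(M(1+2p-r^2/8+o(1)))$.

The horizontal piece passes through $w_0$. Put $\rho=r/8$. The disc $|w-w_0|<3\rho$ lies in the region of \eqref{phismall}. By Lemma~\ref{saddle}, the segment $[w_0-\rho,w_0+\rho]$ contributes a term of modulus $\exp(M(1+2p+o(1)))$. The rest of the horizontal piece contributes at most $\exp(M(1+2p-\rho^2+o(1)))$. This proves the claim.

The error term in \eqref{Iasy} is harmonic on $U$, so its gradient tends to zero on compact subsets. Hence $|I(p)|$ is strictly increasing on $[-b/2,b/2]$. This gives $|I(p)|>|I(-p)|$ for $0<p\le b/2$.

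For $b/2\le p\le K$, (ii) and \eqref{phismall} give
\[
|I(-p)|\le\int_0^\infty|f(u)|\,e^{-Mu^2}\,du\le e^{M(1+o(1))},
\]
while $|I(p)|\ge e^{M(1+b+o(1))}$ by \eqref{Iasy}. So $|I(p)|>|I(-p)|$ throughout $0<p\le K$, and $g(p)\ne0$ by \eqref{halves}. Negative $p$ are covered by \eqref{symm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(a)]
Suppose that the assertion fails for some $\eps$, along a sequence with $\ell\to\infty$. By Theorem~\ref{dB} we have $t\le2A^2$, and $g$ has a real zero $p$ with $0<|p|\le A/a\le K$. Since $a\ge\eps/4$, we may pass to a subsequence satisfying \eqref{regime}. It suffices to verify the hypotheses of Proposition~\ref{direct}.

Suppose first that $a_\infty=\infty$, and take $r=\half$. Then (i) follows from (S1). By \eqref{phiF} and Lemma~\ref{convex}(i), $\phi(u)\le O(\ell/M)+o(1)=o(1)$ on $[0,\frac34]$. So (ii) holds with $\delta=\frac1{32}$.

Now suppose that $a_\infty<\infty$. Put
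\[
c=\frac{\eps}{8a_\infty}\le\frac12,\qquad r=\min\Bigl\{c,\frac1{2a_\infty}\Bigr\}.
\]
Every exceptional $s$ with $|\ima s-\gamma|\le1$ has $\tau(s)\le4a-\eps\le4a(1-c)$. By \eqref{parabola}, a zero of $f$ with $u\ge0$ and $|v|<r$ has $u\le1-c$. This proves (i).

Let $0\le u\le1-r/2$ and $s=\half+au+i\gamma$. If $s$ is not exceptional, then $M^{-1}\log|F(s)|\le4/(a\log\ell)=o(1)$. If $s$ is exceptional, then $u\le1-c$, and \eqref{parabola} gives
\[
M^{-1}\log|F(s)|\le\frac{4\mu(s)}a\le\frac{(1-c-u)^2}{1-c}\le(1-c)(1-u)^2 .
\]
In both cases \eqref{phiF} gives $\phi(u)\le(1-u)^2-cr^2/4+o(1)$. So (ii) holds with $\delta=cr^2/8$.
\end{proof}

\section{The converse}\label{sec:converse}

\subsection{Inverting the flow}

\begin{prop}\label{converse}
Assume \eqref{regime}, and put $R=\sqrt K+3$. Suppose that $g$ has no zeros with $p\ne0$ and $|y|<R$. Then:
\begin{enumerate}
\item[(i)] $\phi(u)\le(1-u)^2+o(1)$, uniformly for $u\ge0$ in any bounded set;
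\item[(ii)] $f$ has no zeros in any given compact subset $E$ of $\{u>1,\ |v|\le1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: two estimates that hold without the hypothesis.} From \eqref{forward} and \eqref{crude},
\begin{equation}\label{gcrude}
\log|g(z)|\le M(1+K+2|p|)+o(M)(1+|z|^2)\qquad(z\in\Com).
\end{equation}
Put $\psi(z):=M^{-1}\log|g(z)|-1-2p$. We claim that $\psi\to0$ uniformly on the disc $|z-(2K+2)|\le1$, where $p\ge2K+1$.

Consider the part $u\le K$ of the integral \eqref{forward}. The function $2|u|+K-(u-p)^2$ is increasing there, so it is at most $3K$, which is less than $2p$. By \eqref{crude}, this part is at most $e^{M(2p+o(1))}$. On the part $u\ge K$, use \eqref{square} and \eqref{far}. Lemma~\ref{saddle}, with $\rho=\frac13$, shows that the segment $[w_0-\rho,w_0+\rho]$ contributes a term of modulus $e^{M(1+2p+o(1))}$. The remainder is at most $e^{M(1+2p-\rho^2+o(1))}$. This proves the claim.

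\smallskip
\emph{Step 2: continuation to the critical line.} By hypothesis, $\psi$ is harmonic on $S=\{p>0,\ |y|<R\}$. It is locally bounded above by \eqref{gcrude}. Step 1 and Lemma~\ref{propagate} give
\begin{equation}\label{psismall}
\psi\to0\quad\text{locally uniformly on }S .
\end{equation}
Let $|y|\le R-1$ and $0<\rho<\half$, and consider the circle of radius $\rho$ about $iy$. On the part with $|p|\ge\rho^2$, \eqref{psismall} and \eqref{symm} give $M^{-1}\log|g|\le1+2\rho+o(1)$. The remaining part has proportion at most $\rho$, and there $M^{-1}\log|g|\le K+2+o(1)$ by \eqref{gcrude}. Since $\log|g|$ is subharmonic and $\rho$ is arbitrary,
\begin{equation}\label{online}
\log|g(iy)|\le M(1+o(1))\qquad\text{uniformly for }|y|\le R-1 .
\end{equation}

\smallskip
\emph{Step 3: inversion.} By \eqref{forward} and the mean value property of $f$,
\[
\sqrt{\frac M\pi}\int_\R g(w+i\eta)\,e^{-M\eta^2}\,d\eta=\frac M\pi\iint_{\R^2}f(w+\eta'+i\eta)\,e^{-M(\eta'^2+\eta^2)}\,d\eta'\,d\eta=f(w).
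\]
By \eqref{gcrude} we may move the vertical line of integration. Thus, for every real $p$,
\begin{equation}\label{backward}
f(w)=\sqrt{\frac M\pi}\int_\R g(p+iy)\,e^{M(p+iy-w)^2}\,dy .
\end{equation}

For (i), take $w=u$ and $p=0$. The exponential has modulus $e^{M(u^2-y^2)}$. Use \eqref{online} for $|y|\le R-1$. For $|y|>R-1$ use \eqref{gcrude}, noting that $K-y^2<0$. We get $\log|f(u)|\le M(1+u^2+o(1))$, which is (i).

For (ii), let $w\in E$ and take $p=u-1>0$. Parametrize the line by $z=w-1+i\eta$. Since $1+2z+(z-w)^2=2w-\eta^2$, formula \eqref{backward} becomes
\[
f(w)=\sqrt{\frac M\pi}\,e^{2Mw}\int_\R h_w(\eta)\,e^{-M\eta^2}\,d\eta,\qquad h_w(\eta):=g(z)\,e^{-M(1+2z)} .
\]
Here $\log|h_w(\eta)|=M\psi(z)$. Choose $3\rho=\min\{1,\half\min_E(u-1)\}$. If $\eta$ is complex with $|\eta|<3\rho$, or real with $|\eta|\le R-2$, then $z$ lies in a fixed compact subset of $S$. By \eqref{psismall} and Lemma~\ref{saddle}, the integral over $[-\rho,\rho]$ has modulus $e^{o(M)}$. The range $\rho\le|\eta|\le R-2$ contributes at most $e^{-M\rho^2+o(M)}$. For $|\eta|\ge R-2$ we have $K-\eta^2\le-1$, so \eqref{gcrude} bounds the contribution by $e^{-M+o(M)}$. Hence $f(w)\ne0$.
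\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(b)]
Suppose that the assertion fails for some $\eps$, along a sequence with $\ell\to\infty$. Then there are exceptional points $s=\half+x+i\gamma$ with $\tau(s)>4a+\eps$. By \eqref{taumax}, $\eps/4\le a\le6A$, so $t\to0$. Passing to a subsequence, we may assume \eqref{regime}, and that $x\to x_\infty\le A$ and $\mu(s)\to\mu_\infty$. We have
\[
aR\to\sqrt{a_\infty^2+3Aa_\infty}+3a_\infty\le4a_\infty+\tfrac32A<30A .
\]
So Proposition~\ref{converse} applies.

Suppose that $x_\infty>a_\infty$, and put $X=(x_\infty+a_\infty)/2$. By part (ii) of the proposition and (S1), $F$ has no zeros with $\re s>\half+X$ and $|\ima s-\gamma|\le a$. Lemma~\ref{littlewood}, with a small fixed $\rho$, shows that $s$ is not exceptional. This is a contradiction.

Hence $x_\infty\le a_\infty$. Part (i) with $u=x/a$, together with \eqref{phiF}, gives
\[
\mu(s)\le\frac M\ell\Bigl(1-\frac xa\Bigr)^2+o(1)=\frac{(a-x)^2}{4a}+o(1).
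\]
By \eqref{parabola}, $\tau(x_\infty,\mu_\infty)\le4a_\infty$. This contradicts $\tau(s)>4a+\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{MT}}
Let $\Lambda^*$ be the supremum in the theorem. Fix $\eps>0$ and let $Q$ be large. Then $C(\gamma)\ge C_0$ for every $\gamma$, and $\Lambda^*\le24A/\log Q$ by \eqref{taumax}.

Take $t=\Lambda^*+2\eps/\log Q$. If $s$ is exceptional and $|\ima s-\gamma|\le1$, then
\[
\tau(s)\le\Lambda^*\bigl(\ell(\gamma)+O(1)\bigr)\le t\,\ell(\gamma)-2\eps+O(1/\log Q)\le t\,\ell(\gamma)-\eps .
\]
Theorem~\ref{local}(a) applies at every height, so $\Lambda_F\le\Lambda^*+2\eps/\log Q$.

Now take $t=\Lambda_F+\eps/\log Q$. All zeros of $\xi_t$ lie on the critical line. Theorem~\ref{local}(b) gives $\tau(s)/\ell(\ima s)\le t+\eps/\log Q$ for every exceptional $s$. So $\Lambda^*\le\Lambda_F+2\eps/\log Q$. \qed

\section{Families and subconvexity}\label{sec:fam}

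We prove Theorem~\ref{fam}. Put $X=\Theta-\half\in[0,\half]$. The shift $F_\gamma(s)=F(s+i\gamma)$ has conductor $C_{F_\gamma}=C(\gamma)$, and its flow is $\xi_t(s+i\gamma)$. For $|\gamma|\le\log C_F$ we have $\ell(\gamma)\sim\log C_F$. We use these facts throughout.

\subsection{The function \texorpdfstring{$\mu_\fF$}{mu}}
If $m>\mu_\fF(x)$ and $C_F$ is large, then $F$ is $m$-bounded at $x$, for the height $\gamma=0$. By Lemma~\ref{convex}(ii), $\mu_\fF$ is convex on $[0,A]$. By Lemma~\ref{littlewood}, $\mu_\fF(x)=0$ for $x>X$, and real exceptional points satisfy $x\le X+o(1)$. So $\mu_\fF$ is nonincreasing, and it is continuous on $(0,A]$. Lemma~\ref{convex}(iii) gives
\begin{equation}\label{muconv}
\mu_\fF(x)\le\frac{X-x}2\qquad(0\le x\le X).
\end{equation}
Lemma~\ref{convex}(ii) with $x_2=A$, together with (S1), gives for each fixed $x_1\in[0,A)$
\begin{equation}\label{muunif}
\sup_{x\ge x_1}\mu(\half+x)\le\mu_\fF(x_1)+o(1).
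\end{equation}

\subsection{The formula for \texorpdfstring{$T$}{T}}
Let $T'$ be the upper limit, as $C_F\to\infty$, of the supremum of $\tau(s)$ over the real exceptional points of $F$. We first show that $T=T'$. Fix $\eps>0$ and let $C_F$ be large.

If $t\ge(T'+3\eps)/\log C_F$, then the hypothesis of Theorem~\ref{local}(a) holds at every $|\gamma|\le1$. Hence $T\le T'$. Conversely, let $t=(T+2\eps)/\log C_F$. Then $\lambda_{F_\gamma}<t$ for all $|\gamma|\le30A$. So the hypothesis of Theorem~\ref{local}(b) holds at height $0$, and $T'\le T+3\eps$. Thus $T=T'$.

Let $T''$ be the supremum in Theorem~\ref{fam}. Take a sequence of real exceptional points $s$ with $C_F\to\infty$ and $\re s\to\half+x$. Then $x\le X$. By \eqref{muunif} and continuity, $\limsup\mu(s)\le\mu_\fF(x)$; if $x=0$, take $x_1=0$. So $T'\le T''$.

For the reverse inequality, let $0\le x\le X$. If $\mu_\fF(x)>0$, then $\half+x$ is exceptional along a sequence that attains this upper limit. Hence $T'\ge\tau(x,\mu_\fF(x))$. If $\mu_\fF(x)=0$, then $\tau(x,0)=4x\le4X$, and $4X\le T'$ by the definition of $\Theta$. So $T'=T''$.

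\subsection{Consequences}
By \eqref{muconv}, $\delta\le X/2\le\frac14$. Taking $x=X$ and $x=0$ in the formula gives the lower bound in \eqref{twosided}. From \eqref{muconv} and \eqref{tangent} with $\nu=\half$ we get $T\le8X$; this is immediate if $X=0$. Since $\mu_\fF(\half)=0$, convexity gives $\mu_\fF(x)\le2\delta(\half-x)$ on $[0,\half]$. So $T\le2/(1-2\delta)$ by \eqref{tangent}. This proves \eqref{twosided}.

It follows that $T<4$ if and only if $\delta<\frac14$. This is (1), because functions of bounded conductor are bounded at $\half$ by Lemma~\ref{convex}(i). Assertion (2) is immediate from \eqref{twosided}. If $\delta=0$, then $\mu_\fF\equiv0$, and the formula gives (3). Finally, $\Lambda_F=\sup_\gamma\lambda_{F_\gamma}$ and $C_{F_\gamma}\ge Q$, which gives the last assertion. \qed

\section{Exact asymptotics in examples}\label{sec:ex}

\subsection{Proof of Corollary~\ref{single}}
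Note that $q^{s/2}(1+q^{1/2-s})$ is entire and invariant under $s\mapsto1-s$. So, for either choice of $E_q$, the product $E_qF$ lies in $\cS(n+1,4A)$. Let $\ell'(\gamma)$ be the logarithm of its conductor, and let $\ell(\gamma)$ refer to $F$. Then $\ell'\ge\log q+\ell$. Also $\ell'(\gamma)=\log q+O_{F,\gamma}(1)$, and the least conductor of $E_qF$ is $\asymp_Fq$.

A zero $\beta+i\gamma$ of $F$ with $\beta>\half$ is exceptional for $E_qF$. Theorem~\ref{MT} gives $\liminf\Lambda_{E_qF}\log q\ge4\beta-2$. This proves the lower bound.

For the upper bound, fix a small $\eps>0$ and put $Y=\Theta_F-\half+\eps$. The factor $E_q$ has no zeros in $\re s>\half$; for $L(s,\chi)$ this is \cite[Theorem~1.1]{Liu}. Moreover $\log|E_q(s)|\le\eps\ell'$ for large $q$. This is trivial for the first choice, and follows from \eqref{stripbound} for the second.

By Lemma~\ref{littlewood}, and by \eqref{stripbound} for $F$, every exceptional point of $E_qF$ has
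\[
x\le Y,\qquad\mu(s)\le\nu(Y-x)+3\eps,\qquad\text{where }\nu=\frac{\ell}{2\ell'}\le\frac12 .
\]
Now \eqref{tangent} gives
\[
\frac{\tau(s)}{\ell'}\le\frac{4Y}{\ell'-\ell/2}+O\Bigl(\frac{\sqrt\eps}{\ell'}\Bigr)\le\frac{4Y+O(\sqrt\eps)}{\log q}.
\]
Apply Theorem~\ref{MT} and let $\eps\to0$. \qed

\subsection{Proof of Theorem~\ref{epstein}}
In this subsection write $s=\sigma+i\gamma$ and $y=\sqrt D$. Let
\[
Z(s)=\frac12\sum_{(j,k)\ne(0,0)}(j^2+Dk^2)^{-s},\qquad F(s)=\frac{s-1}{s+1}\,Z(s).
\]
The function $s(s-1)(y/\pi)^s\Gamma(s)Z(s)$ is entire of order one and invariant under $s\mapsto1-s$. Since $\Gamma_\R(s)\Gamma_\R(s+1)=2(2\pi)^{-s}\Gamma(s)$, condition (S2) holds with $N=1$, $q=4D$ and $(\kappa_1,\kappa_2)=(0,1)$. Thus
\[
C(\gamma)\asymp D(1+|\gamma|)^2,\qquad Q\asymp D .
\]

Fix $0<\eps<\frac14$ and let $D$ be large. For $\sigma\ge1+\eps$, comparison of the sum over $j$ with an integral gives
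\[
Z(s)=\zeta(2s)+O_\eps(y^{1-2\sigma}).
\]
So (S1) holds with an absolute $A$, and $|F(s)|\asymp_\eps1$ for $\sigma\ge1+\eps$. Hence every exceptional point has $x\le\half+\eps$. By Lemma~\ref{convex}(iii) it also has $\mu(s)\le\half(\half+\eps-x)+o(1)$. By \eqref{tangent}, $\tau(s)\le4+8\eps+o(1)$.

If $|\gamma|\ge y^{1-\eps}$, then $\ell(\gamma)\ge(2-\eps)\log D-O(1)$. So the exceptional points at these heights satisfy
\begin{equation}\label{high}
\frac{\tau(s)}{\ell(\gamma)}\le\frac{2+O(\eps)}{\log D}.
\end{equation}

At lower heights we use the Chowla--Selberg expansion \cite{SC}. Poisson summation in $j$ gives
\begin{align*}
Z(s)={}&\zeta(2s)+\sqrt\pi\,\frac{\Gamma(s-\half)}{\Gamma(s)}\,\zeta(2s-1)\,y^{1-2s}\\
&+\sum_{k\ge1}\sum_{m\ne0}\int_\R(u^2+k^2y^2)^{-s}e^{-2\pi imu}\,du .
\end{align*}
Move each integral to $\ima u=-\operatorname{sgn}(m)\,ky/(2+|\gamma|)$. On this line
\[
|\arg(u^2+k^2y^2)|\le\frac2{2+|\gamma|},\qquad|u^2+k^2y^2|\ge\frac34\bigl((\re u)^2+k^2y^2\bigr).
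\]
So for $\half+\eps\le\sigma\le2$ the integral is $O_\eps\bigl(\exp(-2\pi|m|ky/(2+|\gamma|))\bigr)$. The expansion therefore holds in this range, and the double sum is $o(1)$ when $|\gamma|\le2y^{1-\eps}$.

On the line $\sigma=\half+\eps$ we have $\Gamma(s-\half)/\Gamma(s)\ll_\eps(1+|\gamma|)^{-1/2}$ and $\zeta(2s-1)\ll_\eps(1+|\gamma|)^{1/2}$. Hence $F(s)\ll_\eps1$ on this line for $|\gamma|\le2y^{1-\eps}$. By Lemma~\ref{convex}(ii) and (iii), $\mu(s)\le\eps$ for all $x\ge0$ and $|\gamma|\le y^{1-\eps}$. The exceptional points at these heights thus have
\[
\tau(s)\le\tau(\half+\eps,\eps)=2+O(\sqrt\eps).
\]
Together with \eqref{high} and Theorem~\ref{MT}, this gives $\Lambda_F\le(2+o(1))/\log D$.

For the lower bound we use the real zero near $s=1$, which is classical \cite{BG}. The expansion gives $Z(1-\eps)=\zeta(2-2\eps)+o(1)>0$, while $Z(\sigma)\to-\infty$ as $\sigma\uparrow1$. So $F$ has a zero $s\in(1-\eps,1)$, and $\tau(s)>2-4\eps$. Since $\ell(0)\sim\log D$, Theorem~\ref{MT} gives $\Lambda_F\ge(2-o(1))/\log D$. \qed

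\begin{remark}
Large values cannot be omitted from Theorem~\ref{MT}. Consider
\[
F(s)=(1+q^{1-s})(1+q^{-s})\,L(s,\chi_{-4}),\qquad q\to\infty .
\]
This function lies in $\cS(1,3)$ for large $q$ and has $Q\asymp q^2$. It has no zeros in $\re s>1$, so its zeros contribute at most $2/\log Q$ to the supremum. But $|F(\half)|\gg Q^{1/4}$, so $\tau(\half)\ge4-o(1)$. With \eqref{stripbound} and \eqref{tangent}, Theorem~\ref{MT} gives $\Lambda_F\sim4/\log Q$. This example and the Epstein zeta function have asymptotically the same strip of zeros. At equal conductor, their de Bruijn--Newman constants differ by a factor that tends to $2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} P.~T. Bateman and E. Grosswald, \emph{On Epstein's zeta function}, Acta Arith. \textbf{9} (1964), 365--373.

\bibitem{DBru} N.~G. de Bruijn, \emph{The roots of trigonometric integrals}, Duke Math. J. \textbf{17} (1950), 197--226.

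\bibitem{Dob} A. Dobner, \emph{A proof of Newman's conjecture for the extended Selberg class}, Acta Arith. \textbf{201} (2021), 29--62.

\bibitem{FGMPS} R. Freire, C. Gonz\'alez-Riquelme, C. Mu\~noz, F. Poblete and V. Salinas, \emph{Upper bounds on the de Bruijn--Newman constant for Dirichlet $L$-functions with primitive real-valued characters}, arXiv:2610.27343 (2026).

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. \textbf{260}, Springer, 1972.

\bibitem{JS} H. Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem{KKL} H. Ki, Y.-O. Kim and J. Lee, \emph{On the de Bruijn--Newman constant}, Adv. Math. \textbf{222} (2009), 281--306.

\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136 (2026).

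\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\mathrm{GL}(n)$}, Proc. Sympos. Pure Math. \textbf{66}, Part 2, Amer. Math. Soc., 1999, 301--310.

\bibitem{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

\bibitem{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\mathrm{GL}_n$}, Geom. Funct. Anal. \textbf{14} (2004), 58--93.

\bibitem{New} C.~M. Newman, \emph{Fourier transforms with only real zeros}, Proc. Amer. Math. Soc. \textbf{61} (1976), 245--251.

\bibitem{Planat} M. Planat, \emph{Collective contraction in the de Bruijn--Newman heat flow: off-zero logarithmic derivatives and certified barrier refinements}, arXiv:2609.37164 (2026).

\bibitem{PT} D. Platt and T. Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. Lond. Math. Soc. \textbf{53} (2021), 792--797.

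\bibitem{Poly} D.~H.~J. Polymath, \emph{Effective approximation of heat flow evolution of the Riemann $\xi$ function, and a new upper bound for the de Bruijn--Newman constant}, Res. Math. Sci. \textbf{6} (2019), Paper No. 31.

\bibitem{RT} B. Rodgers and T. Tao, \emph{The de Bruijn--Newman constant is non-negative}, Forum Math. Pi \textbf{8} (2020), e6.

\bibitem{SC} A. Selberg and S. Chowla, \emph{On Epstein's zeta-function}, J. Reine Angew. Math. \textbf{227} (1967), 86--110.

\bibitem{ST} K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a Ramanujan hypothesis}, Duke Math. J. \textbf{168} (2019), 1231--1268.

\bibitem{Tit} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
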